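\documentclass[preprint,11pt,aps,nofootinbib,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropy production and relaxation time from MaxEnt inference for closed Hamiltonian systems with imprecisely known dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximization of the conditional information entropy has been proposed as a way to predict the time evolution of a closed Hamiltonian system. If the Liouville equation is imposed exactly, no entropy is produced. If only its phase space average is imposed, all correlation with the initial data is lost, but neither the relaxation time nor the entropy production is determined. Here the Liouville equation is imposed with an accuracy $\eps$, so that these two approaches become limiting cases, and the variational problem is solved. On every compact connected energy surface the entropy increases strictly and reaches the microcanonical value within a time $O(1/\eps)$, without any ergodic hypothesis. For mixing Anosov systems with two degrees of freedom, and a segment of a phase space path as the initial datum, the whole entropy curve is found to leading order in $L=\log(1/\eps)$. The entropy production first equals the Kolmogorov--Sinai entropy $\chi$, then jumps to the topological entropy $h$, and finally decreases to zero through the values of the topological pressure. Correlation is lost at the time $2L/\chi$. The distribution becomes exactly microcanonical at the time $(1/\chi+1/\chi_*)L$, where $\chi_*$ is the least positive Lyapunov exponent of an invariant measure. With a single microstate as the initial datum, the curve is found for contact flows satisfying a pinching condition, which include geodesic flows on surfaces of strictly $1/4$-pinched negative curvature. The relaxation time is then $(2/\chi+1/h)L$.
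\end{abstract}

\keywords{MaxEnt algorithm, Hamiltonian dynamics, entropy production, relaxation time, topological pressure}

\maketitle

\section{Introduction}

The maximum-entropy (MaxEnt) algorithm of Jaynes \cite{jaynes1,jaynes2} assigns to a system the distribution of largest information entropy among those compatible with what is known. In equilibrium it reproduces the Gibbs ensembles. Out of equilibrium, Jaynes attributed irreversibility to a progressive loss of information about the microstate. To turn this idea into a prediction, one has to specify what is known about the motion, and then calculate how quickly the initial data become useless.

Kui\'c, \v{Z}upanovi\'c and Jureti\'c \cite{kzj} formulated this as a variational problem for the conditional entropy of the microstate, given the initial phase space path. They compared two constraints. The Liouville equation, imposed at every point, conserves the entropy. When only its integral over the accessible set $M$ is imposed, the maximizing distribution is uniform and independent of the initial path, and its entropy is the logarithm of the volume $W(M)$. They interpreted the time needed for this loss of correlation as the relaxation time, and a Lagrange multiplier as the entropy production. Kui\'c extended the model to time dependent Hamiltonians \cite{kuic1} and to hydrodynamic constraints \cite{kuic2}, and in the latter work represented the missing information by an unknown term in the Hamiltonian. The averaged constraint, however, already follows from normalization and the invariance of $M$. It allows the uniform distribution at every positive time, whatever the motion on $M$ may be. It therefore fixes neither a relaxation time nor a rate.

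Rates have been obtained in other frameworks. Turkington \cite{turkington} minimizes a weighted residual of the Liouville equation within a family of trial densities; see \cite{mlada} for a recent development. Zurek and Paz \cite{zurekpaz} and Latora and Baranger \cite{latora} argued that noise or coarse graining produces entropy at the Kolmogorov--Sinai rate. For noisy Anosov maps, Fannjiang, Nonnenmacher and Wo{\l}owski \cite{fnw} proved upper and lower bounds on the dissipation time that are logarithmic in the noise strength, with different constants. Tao and Zworski \cite{tao} obtained the logarithmic time scale for contact Anosov flows with diffusion. In these works on noise the law of the perturbation is prescribed, whereas in an inference problem it is unknown. Closer to the geometry used below are the chain mixing times of Richeson and Wiseman \cite{richeson}, who related them to the topological entropy by an inequality, and the studies of sets reachable by a slow swimmer in an incompressible flow \cite{cns,bin}.

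In this work the variational problem of \cite{kzj} is solved under the constraint that the Liouville equation holds with an accuracy $\eps$. The complete loss of correlation is recovered for every $\eps>0$, now after a definite time. For Anosov systems with two degrees of freedom we then determine the entropy as a function of time, including the constants, as $\eps\to0$. The Kolmogorov--Sinai rate turns out to describe only a first stage. The later stages are governed by the topological entropy and the topological pressure. To our knowledge these entropy curves, and the relaxation time $(2/\chi+1/h)\log(1/\eps)$, are new. The tools come from the thermodynamic formalism of Bowen and Ruelle \cite{bowenruelle}, the horseshoe construction of Katok \cite{katok1}, and the transversality method of Kaufman \cite{kaufman,peres}, which Ledrappier and Lindenstrauss \cite{ll} applied to a different question about geodesic flows. The general solution is derived in Sect.~\ref{secprob}. Upper and lower bounds on the entropy are proved in Sects.~\ref{secupper} and \ref{seclower}, and the results are collected in Sect.~\ref{secresults}.

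\section{Hamiltonian dynamics and approximate phase space paths}\label{secdyn}

Let $M$ be a compact connected regular energy surface, of dimension $d\ge3$, of a smooth time independent Hamiltonian $H$. Denote by ${\bf v}$ the Hamiltonian vector field, by $\phi_t$ its flow, and by $W$ the Liouville measure on $M$. Put $\mu=W/W(M)$. Fix a Riemannian metric on $M$, and write $A^\eta$ for the closed $\eta$-neighborhood of a set $A$. Positive constants $c,C$ may change from line to line. They do not depend on $\eps$, on time, or on the initial point.

An {\it $\eps$-path} is a Lipschitz curve $y(t)$ in $M$ with $|\dot y-{\bf v}(y)|\le\eps$ almost everywhere. The {\it reachable set} $R_T(Z)$ consists of the points $y(T)$ of all $\eps$-paths that start in a compact set $Z$. Uniform limits of $\eps$-paths are $\eps$-paths, so $R_T(Z)$ is compact. The initial datum will be that the system lies somewhere on
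\begin{equation}
Z_x=\{\phi_\theta x:\ 0\le\theta\le\Theta\},
\end{equation}
where $\Theta\ge0$ is fixed. For $\Theta>0$ this is a segment of a phase space path. A segment replaces the whole path used in \cite{kzj} because a typical path of an ergodic system is dense. For $\Theta=0$ the datum is a single microstate, as in \cite{kuic1}.

If a curve $\gamma$ has speed at most $\eps/(1+C\delta)$, then $\theta\mapsto\phi_\theta(\gamma(\theta))$ is an $\eps$-path for $0\le\theta\le\delta\le1$. Hence
\begin{equation}
R_{t+\delta}(Z)\supset\phi_\delta\big(R_t(Z)^{\eps\delta/(1+C\delta)}\big).\label{steer}
\end{equation}
In particular $\mu(R_t(Z))$ is nondecreasing in $t$, and it is at least $c\eps^d$ for $t\ge1$.

In the rest of this section, and from Sect.~\ref{secupper} on, we assume that $d=3$ and that $\phi_t$ is a mixing Anosov flow. The flow is called {\it contact} if there is a smooth invariant one-form $\alpha$ with $\alpha({\bf v})=1$ and $\alpha\wedge d\alpha\ne0$. Geodesic flows on closed surfaces of negative curvature are contact Anosov flows, and all contact Anosov flows are mixing \cite{liverani}. Stable and unstable arcs are arcs of the strong leaves, and $J_\eta(x)$ is the unstable arc of radius $\eta$ about $x$. We use four standard properties \cite{fisher}.

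(a) {\it Expansion and distortion.} In an adapted metric, the logarithmic rate of expansion of the unstable direction is a positive H\"older function $u$. Put
\begin{equation}
U_t(x)=\int_0^tu(\phi_\theta x)\,d\theta,\qquad U^-_t(x)=U_t(\phi_{-t}x).
\end{equation}
Up to bounded factors, $\phi_t$ expands unstable vectors by $e^{U_t}$ and, since it preserves volume, contracts stable vectors by $e^{-U_t}$. Uniformly in $t$, the function $U_t$ varies by $O(1)$ on bounded pieces of weak stable leaves, and on unstable arcs whose image under $\phi_t$ has bounded length. Thus $\phi_tJ_\eta(x)$ has length comparable to $\eta e^{U_t(x)}$ as long as this number is bounded. The same holds for $U_t^-$ with time reversed.

(b) {\it Product structure.} Two points at a small distance $\eta$ can be joined by a stable arc, a piece of orbit and an unstable arc, in any order, each of length $O(\eta)$. The weak foliations are $C^1$ \cite{hurder}. For a contact flow the strong foliations are also $C^1$, since their tangent lines are the intersections of the weak tangent planes with $\ker\alpha$.

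(c) {\it Crossing.} For each $\varrho>0$ there is a time $t_0$ with the following property. If $J$ is an unstable arc and $\Gamma$ a stable arc, both of length at least $\varrho$, and $t\ge t_0$, then $\phi_{t+\theta}J$ meets $\Gamma$ for some $\theta\in[0,\varrho]$.

(d) {\it Lipschitz shadowing} \cite{pilyugin}. For small $\eps$, every $\eps$-path on $[0,T]$, $T\ge1$, starts within $C\eps$ of a point $z$ and ends within $C\eps T$ of $\phi_Tz$. The factor $T$ accounts for the reparametrization of time.

Put $Q_\eta(x)=\bigcup_{0\le\theta\le\Theta}\phi_\theta J_\eta(x)$. For $T\ge2$ we then have
\begin{equation}
\big(\phi_TQ_{c\eps}(x)\big)^{c\eps}\subset R_T(Z_x)\subset\big(\phi_TQ_{C\eps}(x)\big)^{C\eps T}.\label{sandwich}
\end{equation}
The first inclusion follows by using (\ref{steer}) in the first and the last unit of time. For the second, the point $z$ given by (d) lies, by (b), within $C\eps$ of $Q_{C\eps}(x)$ along a weak stable leaf. This distance remains $O(\eps)$ in the future.

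\section{Microstate probability and the macroscopic constraint}\label{secprob}

In this section the Hamiltonian and the dimension are arbitrary. Let $x$ be distributed according to $F\,d\mu$, where $F$ is a bounded probability density. Let $D(y,t|x)$ be the conditional distribution of the microstate at time $t$, given that it was in $Z_x$ at time zero. The information about the dynamics is expressed by the constraint
\begin{equation}
\left|\int_Mg\left(\frac{\partial D}{\partial t}+\{D,H\}\right)dW\right|\le\eps\int_M|\nabla g|\,D\,dW\qquad\hbox{for all }g\in C^\infty(M).\label{constraint}
\end{equation}
For $\eps=0$ this is the microscopic constraint of \cite{kzj}. For constant $g$ it is the macroscopic constraint of \cite{kzj}, and this is all that remains when $\eps=\infty$. Inequality (\ref{constraint}) holds if the true velocity differs from ${\bf v}$ by an unknown field, tangent to $M$ and of size at most $\eps$. It is preserved by averaging over such fields.

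Since the initial distribution is singular, we allow $D$ to be any weakly continuous family of probability measures, initially supported in $Z_x$. With averages denoted by $\langle\cdot\rangle_t$, the constraint is understood as
\begin{equation}
\left|\langle g\rangle_{t_2}-\langle g\rangle_{t_1}-\int_{t_1}^{t_2}\langle\{g,H\}\rangle_t\,dt\right|\le\eps\int_{t_1}^{t_2}\langle|\nabla g|\rangle_t\,dt\label{weak}
\end{equation}
for all $t_1<t_2$. The quantity to be maximized is the conditional information entropy at the final time,
\begin{equation}
S_\eps(T)=\max_D\left[-\int_MF(x)\int_MD(y,T|x)\log D(y,T|x)\,dW(y)\,d\mu(x)\right].
\end{equation}
A singular final distribution is given the entropy $-\infty$. Different values of $x$ are not coupled, so each can be treated separately.

Let $g$ be a smooth function with compact support in $(0,T)\times M$. Applying (\ref{weak}) on the intervals of a partition of $[0,T]$, and refining the partition, gives
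\begin{equation}
\left|\int_0^T\langle\partial_tg+\{g,H\}\rangle_t\,dt\right|\le\eps\int_0^T\langle|\nabla g|\rangle_t\,dt .
\end{equation}
The integral on the left is thus a functional of $\nabla g$ with norm at most $\eps$ in $L^1(D\,dt)$. By the Hahn--Banach theorem there is a Borel vector field ${\bf w}$, with $|{\bf w}|\le\eps$, such that $D$ solves the continuity equation with velocity ${\bf v}+{\bf w}$. The superposition principle \cite[Theorem 8.2.1]{ags}, applied after embedding $M$ in a Euclidean space, represents such a solution by a probability measure on integral curves of ${\bf v}+{\bf w}$. These curves are $\eps$-paths, so the final distribution is supported in $R_T(Z_x)$.

Conversely, one can select measurably, for each point of $R_T(Z_x)$, an $\eps$-path from $Z_x$ to that point. Any mixture of $\eps$-paths satisfies (\ref{weak}). Hence every distribution on $R_T(Z_x)$ is a possible final distribution. By Jensen's inequality, {\it the MaxEnt distribution at a time $T>0$ is unique, it is uniform on the reachable set, and}
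\begin{equation}
S_\eps(T)=\log W(M)+\int_MF(x)\log\mu(R_T(Z_x))\,d\mu(x).\label{solution}
\end{equation}

The growth of $V(t)=\mu(R_t(Z_x))$ can be estimated by an isoperimetric argument familiar from the theory of front propagation \cite{cns}. There is a constant $\kappa>0$, depending only on $M$, its metric and $\mu$, such that every compact set $A$ of measure $V\in(0,1)$ satisfies
\begin{equation}
\liminf_{\eta\downarrow0}\frac{\mu(A^\eta)-\mu(A)}{\eta}\ge I(V)\equiv\kappa\min(V,1-V)^{1-1/d}.
\end{equation}
By (\ref{steer}) and Liouville's theorem, the lower right derivative of $V(t)$ is at least $\eps I(V(t))$ whenever $0<V(t)<1$. The monotone function $\int_0^{V(t)}dV/I(V)$ therefore grows at a rate at least $\eps$, and it cannot exceed $2d/\kappa$. A closed set of full measure is all of $M$. Consequently, {\it the entropy increases strictly until it equals $\log W(M)$, and for every Hamiltonian}
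\begin{equation}
D(y,T|x)=\frac1{W(M)}\qquad\hbox{\it for all $x$ and all }T\ge\frac{2d}{\kappa\eps}.\label{general}
\end{equation}
This is the complete loss of correlation found in \cite{kzj}, obtained under a stronger constraint and with a bound on its duration. The order $1/\eps$ cannot be improved in general. A nonconstant smooth first integral on $M$ changes at a rate $O(\eps)$ along $\eps$-paths, so in its presence $R_T(Z_x)=M$ requires $T\ge c/\eps$.

\section{Information entropy and topological pressure}\label{secupper}

We return to mixing Anosov flows with $d=3$. An invariant probability measure $\nu$ has an entropy $h_\nu$ and a positive Lyapunov exponent $\chi_\nu=\int u\,d\nu$. The {\it topological pressure} is
\begin{equation}
P(\beta)=\sup_\nu\,(h_\nu-\beta\chi_\nu).
\end{equation}
The following facts are classical \cite{bowenruelle,parry}. The function $P$ is real analytic, convex and decreasing. The supremum is attained by a unique ergodic measure $\nu_\beta$, whose exponent and entropy are
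\begin{equation}
\chi_\beta=-P'(\beta),\qquad h_\beta=P(\beta)+\beta\chi_\beta .
\end{equation}
At $\beta=0$, the value $P(0)=h$ is the topological entropy. At $\beta=1$ we have $\nu_1=\mu$ and $P(1)=0$, and $h_1=\chi_1\equiv\chi$ is the Kolmogorov--Sinai entropy. We also put $\chi_*=\min_\nu\chi_\nu$, which equals $\lim_{t\to\infty}\min_xU_t(x)/t$.

For each fixed $\beta$, and uniformly over unstable arcs $J$ of bounded length with arc length measure $m$,
\begin{equation}
\int_Me^{(1-\beta)U_t}d\mu\le e^{tP(\beta)+o(t)},\qquad\int_Je^{(1-\beta)U_t}dm\le e^{tP(\beta)+o(t)}.\label{moments}
\end{equation}
Indeed, fix a small $r$. The sum of $e^{-\beta U_t}$ over a set of orbits that are $r$-separated during $[0,t]$ is at most $e^{tP(\beta)+o(t)}$. The set of points that follow a given orbit within $r$ has volume comparable to $e^{-U_t}$ \cite{bowenruelle}, which gives the first bound. The subarcs of $J$ that are stretched to a fixed small length have lengths comparable to $e^{-U_t}$ and separated midpoints, which gives the second.

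The entropy curves will be expressed through
\begin{equation}
E(t)=\min_{0\le\beta\le1}\,[\,tP(\beta)+\beta\,],\qquad t\ge0.\label{E}
\end{equation}
For $t\le1/\chi_0$ the minimum is attained at $\beta=0$, and $E(t)=ht$. For $1/\chi_0\le t\le1/\chi$ it is attained where $\chi_\beta=1/t$, and $E(t)=th_\beta$. For $t\ge1/\chi$ it is attained at $\beta=1$, and $E(t)=1$. Note that $E(t)<1$ for $t<1/\chi$. Define, for $\Theta>0$,
\begin{equation}
\Sigma(s)=\begin{cases}-2+\chi s,&0<s\le1/\chi,\\-1+E(s-1/\chi),&s\ge1/\chi,\end{cases}\label{curvepath}
\end{equation}
and, for $\Theta=0$,
\begin{equation}
\Sigma(s)=\begin{cases}-3+\chi s,&0<s\le1/\chi,\\-2+h(s-1/\chi),&1/\chi\le s\le1/\chi+1/h,\\-1+E(s-1/\chi-1/h),&s\ge1/\chi+1/h.\end{cases}\label{curvepoint}
\end{equation}
Both functions are continuous. Put $L=\log(1/\eps)$ and $T=sL$. Let $k=1$ if $\Theta>0$ and $k=2$ if $\Theta=0$, so that $k$ is the codimension of $Q_\eta(x)$.

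Define the time $t_x$ by $U_{t_x}(x)=L$. By the ergodic theorem, $t_x/L\to1/\chi$ for almost every $x$. Suppose first that $s<1/\chi$. By (a), the arcs $\phi_TJ_{c\eps}(x)$ and $\phi_TJ_{C\eps}(x)$ have lengths comparable to $\eps e^{U_T(x)}\ll1$. Both sides of (\ref{sandwich}) then have volume $\eps^{k+1}e^{U_T(x)+o(L)}$. Hence, for almost every $x$,
\begin{equation}
\mu(R_{sL}(Z_x))=e^{L\Sigma(s)+o(L)},\qquad s<1/\chi.\label{first}
\end{equation}

Suppose next that $s>1/\chi$. Put $t=T-t_x$ and $\eta=C\eps T$. The arc $J=\phi_{t_x}J_{C\eps}(x)$ has bounded length. Cut $\phi_tJ$ into arcs of length comparable to one. By (\ref{sandwich}), the reachable set is covered by the $\eta$-neighborhoods of these arcs, taken after each has been swept by $\phi_\theta$, $0\le\theta\le\Theta$. Each neighborhood has volume at most $C\eta^k$.

Choose a time $j\in[0,t]$ and a number $\beta\in[0,1]$. Call an arc {\it fast} if $U_j^->L$ at one of its points, and {\it slow} otherwise. On the neighborhood of a fast arc we have $U^-_j\ge\log(1/\eta)-C$. To see this, follow the chosen point backwards until its expansion reaches $1/\eta$. By (a) and (b), the values of $U^-$ on the neighborhood agree up to $O(1)$ until then, and they can only increase afterwards. By Chebyshev's inequality and (\ref{moments}), the neighborhoods of all fast arcs together have volume at most
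\begin{equation}
C\eta^{1-\beta}\int_Me^{(1-\beta)U_j}d\mu\le\eps^{1-\beta}e^{jP(\beta)+o(L)}.\label{fast}
\end{equation}
The number of slow arcs is at most a constant times their total length, and hence at most
\begin{equation}
Ce^{\beta L}\int_{\phi_{t-j}J}e^{(1-\beta)U_j}dm\le\eps^{-\beta}e^{jP(\beta)+h(t-j)+o(L)}.\label{slow}
\end{equation}
Here (\ref{moments}) was used on each unit piece of $\phi_{t-j}J$, and again with $\beta=0$ to bound the number of pieces by $e^{h(t-j)+o(L)}$.

For $\Theta>0$ take $j=t$. For $\Theta=0$ and $t\ge L/h$ take $j=t-L/h$. In either case $\eta^k$ times (\ref{slow}) has the same bound as (\ref{fast}), and we minimize over $\beta$. For $\Theta=0$ and $t\le L/h$, multiply $C\eta^2$ by the total number of arcs, which is at most $e^{ht+o(L)}$. In all cases we obtain, for almost every $x$,
\begin{equation}
\mu(R_{sL}(Z_x))\le e^{L\Sigma(s)+o(L)}.\label{upper}
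\end{equation}
The value $s=1/\chi$ is included by monotonicity in time.

\section{Distinguishable paths and their arrival times}\label{seclower}

For a lower bound we need many paths whose final positions can be distinguished at the scale $\eps$. The last part of each path will separate the final positions in the stable direction. When $\Theta=0$, an earlier part will also separate them in the direction of the flow.

Let $\nu'$ and $\nu''$ be ergodic measures, with entropies $h',h''$ and exponents $\chi',\chi''$. Let $t',t''\ge0$ satisfy $\chi''t''\le1$. Assume either that $t'=0$, or that
\begin{equation}
\Theta=0,\quad\hbox{the flow is contact},\quad\chi''t''=1,\quad h't'\le1,\quad\chi'<2h',\quad\chi''<2h''.\label{hyp}
\end{equation}
We show that, for every $s>1/\chi+t'+t''$,
\begin{equation}
\mu(R_{sL}(Z_x))\ge\eps^{\,k-h't'-h''t''+o(1)}\label{lower}
\end{equation}
outside a set of $x$ whose measure tends to zero with $\eps$. Fix a small $\delta>0$. We write $A\lesssim B$ if $A\le\eps^{-C\delta}B$ for all small $\eps$, with $C$ independent of $\delta$. Powers of $L$, and constants depending on $\delta$, are absorbed in this notation. We write $A\approx B$ if $A\lesssim B$ and $B\lesssim A$.

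Take a short unstable arc and a short stable arc through a common point, with parameters $a,b\in[-2,2]$. Let $\Pi(a,b)$ be the intersection of the local weak stable leaf of the point $a$ with the local unstable leaf of the point $b$. The lines of constant $b$ in the rectangle $\Pi$ are unstable arcs, and the line $a=0$ is a stable arc. The coordinates $a,b$ extend to a flow box about $\Pi$ by being constant along the flow, and by (b) they are $C^1$ functions there.

For each $\nu\in\{\nu',\nu''\}$ we construct a horseshoe over $\Pi$, following Katok \cite{katok1}. By his entropy formula and the ergodic theorem, there is $r>0$ such that, for all large $n_1$, there are at least $e^{(h_\nu-\delta/2)n_1}$ orbit segments of duration $n_1$ that are $r$-separated and satisfy $|U_{n_1}-\chi_\nu n_1|\le\delta n_1/2$. Choose $\Pi$ much smaller than $r$. By the specification property \cite{fisher}, each segment is closely followed by an orbit, of duration $n=n_1+O(1)$, that starts and ends very near the center of $\Pi$. The neighboring orbits define a map from a strip of $\Pi$ to a strip of $\Pi$. It preserves both families of coordinate lines, expands $a$, and contracts $b$, by the factor $e^{U_{n_1}+O(1)}$.

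For large $n\ge1/\delta$ this gives an alphabet $\mathcal A$. Each letter $w$ has $C^1$ maps $a_w,b_w:[-2,2]\to[-1,1]$ and a time $\ell_w(b)\in[n-1,n+1]$ such that
\begin{equation}
\phi_{\ell_w(b)}\Pi(a_w(a),b)=\Pi(a,b_w(b)),\label{branch}
\end{equation}
\begin{equation}
|\mathcal A|\ge e^{(h_\nu-\delta)n},\qquad e^{-(\chi_\nu+\delta)n}\le|a_w'|,|b_w'|\le e^{-(\chi_\nu-\delta)n}.\label{rates}
\end{equation}
The time does not depend on $a$, because the flow maps unstable leaves to unstable leaves. All orbits of a letter stay much closer than $r$ to the segment that defines it. Hence the images of the maps $a_w$ are pairwise disjoint, and so are those of the maps $b_w$.

Relation (\ref{branch}) extends to words by
\begin{equation}
a_{w_1w_2}=a_{w_1}\circ a_{w_2},\qquad b_{w_1w_2}=b_{w_2}\circ b_{w_1},\qquad\ell_{w_1w_2}=\ell_{w_1}+\ell_{w_2}\circ b_{w_1}.\label{words}
\end{equation}
For distinct letters, the images of $[-1,1]$ are at least $e^{-(\chi_\nu+\delta)n}$ apart. Thus, if two distinct words of equal length over $\mathcal A$ have exactly $i$ initial letters in common, then for all $a,\tilde a\in[-1,1]$,
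\begin{equation}
e^{-(i+1)(\chi_\nu+\delta)n}\le|a_w(a)-a_{\tilde w}(\tilde a)|\le2e^{-i(\chi_\nu-\delta)n}.\label{separation}
\end{equation}
The same holds for the maps $b_w$, with final letters in place of initial ones.

Use the same $\Pi$ and $n$ for both measures, and call the alphabets $\mathcal A'$ and $\mathcal A''$. Consider the words $w=w'w''$, where $w'$ has $m'=\lfloor t'L/n\rfloor$ letters from $\mathcal A'$, and $w''$ has $m''=\lfloor t''L/n\rfloor$ letters from $\mathcal A''$. The numbers of choices satisfy $K'\gtrsim\eps^{-h't'}$ and $K''\gtrsim\eps^{-h''t''}$. Put $\eta=\eps^{1+(t''+1)\delta}$. By (\ref{separation}) and $\chi''t''\le1$, words with different $w''$ have values of $b_w$ that differ by much more than $\eta$.

Let $T_1=(1+\delta)L/\chi$. Outside a set of $x$ of vanishing measure, $\phi_{T_1}J_{c\eps}(x)$ contains $J_1(\phi_{T_1}x)$. By (c), after a further bounded time the image of this arc contains a line $b=b_0$ of $\Pi$, with $|b_0|\le1$. After a further time $t$, it contains all the arcs
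\begin{equation}
\phi_{t-\ell_w(b_0)}\Pi\big([-1,1],b_w(b_0)\big).\label{arcs}
\end{equation}
Put two words in the same {\it class} if they have the same $w''$ and the same integer part of $\ell_w(b_0)/\eta$. Let $\mathcal N(b_0)$ be the number of classes, and choose one word from each.

The times $\ell_w$ are at most $(1+\delta)(t'+t'')L$. We can therefore choose $t$ so that, for a fraction at least $c/L$ of the chosen words, $t-\ell_w(b_0)$ is small enough for the arc (\ref{arcs}) to lie well inside the flow box. When $\Theta>0$, sweep these arcs by the flow for a fixed short time. The $\eta$-neighborhood of each resulting set has volume at least $c\eta^k$, and by (\ref{sandwich}) it is reachable. These neighborhoods are disjoint for different $w''$. In the contact case they have bounded overlap for equal $w''$, since the flow time measured from $\Pi$ is then a $C^1$ coordinate. The total time used is less than $sL$ if $\delta$ is small. By monotonicity,
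\begin{equation}
\mu(R_{sL}(Z_x))\gtrsim\eps^k\mathcal N(b_0).\label{classes}
\end{equation}
If $t'=0$, then $\mathcal N=K''$, and (\ref{lower}) follows on letting $\delta\to0$.

Now assume (\ref{hyp}). We have to show that arrival times seldom coincide. The rectangle $\Pi$ is now a $C^1$ surface. Put $A(a,b)=\alpha(\partial_b\Pi)$. Since $\alpha$ vanishes on stable and unstable arcs, $A(0,b)=0$ and $\alpha(\partial_a\Pi)=0$. Stokes' theorem on coordinate rectangles then gives
\begin{equation}
\partial_aA=d\alpha(\partial_a\Pi,\partial_b\Pi).\label{twist}
\end{equation}
The right side is continuous and nowhere zero, because $\Pi$ is transverse to the flow. Differentiate (\ref{branch}) with respect to $b$ at $a=0$ and apply $\alpha$. Since $\alpha$ is invariant and $\alpha({\bf v})=1$, every word satisfies
\begin{equation}
\frac{d\ell_w}{db}=-A(a_w(0),b).\label{timederivative}
\end{equation}
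This is a form of the known relation between time delay and symplectic area in contact flows \cite{liverani}.

Choose $w'$, $\tilde w'$ and $w''$ independently and uniformly. Put $w=w'w''$, $\tilde w=\tilde w'w''$ and $\Delta=\ell_w-\ell_{\tilde w}$. Let $p(b)$ be the probability that $|\Delta(b)|\le\eta$. The event $w'=\tilde w'$ contributes $1/K'$. Otherwise, let $w'$ and $\tilde w'$ have exactly $i$ initial letters and exactly $j$ final letters in common, so that $i+j<m'$. Put $r_i=e^{-i\chi'n}$. Since $\chi'<2h'$ and $\delta$ is small, this event has probability at most
\begin{equation}
|\mathcal A'|^{-i-j}\le(r_ir_j)^{1/2}.\label{pairs}
\end{equation}

Fix such a pair $w',\tilde w'$. By (\ref{separation}), (\ref{twist}) and (\ref{timederivative}), the derivative of $\Delta$ has constant sign and size $\approx r_i$. The set of $b\in[-1,1]$ with $|\Delta(b)|\le\eta$ therefore has length
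\begin{equation}
\lesssim\min(1,\eps/r_i),\label{length}
\end{equation}
and it is empty unless $|\Delta(0)|\lesssim r_i+\eps$. By (\ref{words}) and (\ref{timederivative}),
\begin{equation}
\Delta(0)=\ell_{w'}(0)-\ell_{\tilde w'}(0)-\int_{b_{\tilde w'}(0)}^{b_{w'}(0)}A(a_{w''}(0),b)\,db .
\end{equation}
This depends on $w''$ only through $a_{w''}(0)$. By (\ref{separation}) and (\ref{twist}), it is a monotone function of that variable, with slope of size $\gtrsim r_j$. Hence the set of $b$ is empty unless $a_{w''}(0)$ lies in a certain interval, independent of $w''$, of length $\lesssim(r_i+\eps)/r_j$.

Consider any interval of length $y\in[\eps,1)$. Let $l\le m''$ be the largest integer with $e^{-l(\chi''+\delta)n}>y$. By (\ref{separation}), all words $w''$ with $a_{w''}(0)$ in this interval have the same first $l$ letters. Since $\chi''<2h''$, their total probability is at most
\begin{equation}
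|\mathcal A''|^{-l}\le e^{-l(\chi''+\delta)n/2}\lesssim y^{1/2}.\label{frostman}
\end{equation}
The last step follows from the maximality of $l$ if $l<m''$, and from $\chi''t''=1$ if $l=m''$. For $y\ge1$ the bound $y^{1/2}$ is trivial.

Multiplying (\ref{pairs}), (\ref{length}) and (\ref{frostman}), we find that each of the $O(L^2)$ pairs $(i,j)$ contributes to $\int_{-1}^1p\,db$ an amount
\begin{equation}
\lesssim(r_ir_j)^{1/2}\,\min\Big(1,\frac\eps{r_i}\Big)\Big(\frac{r_i+\eps}{r_j}\Big)^{1/2}\le\sqrt2\,\eps .
\end{equation}
Thus $\int_{-1}^1p\,db\lesssim\eps+1/K'\lesssim\eps^{h't'}$. By Markov's inequality, $p(b)\lesssim\eps^{h't'}$ outside a set $\mathcal E$ of length at most $\eps^\delta$. There are at most $K''(K')^2p(b)$ ordered pairs of words in the same class. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\mathcal N(b)\ge\frac{K''}{p(b)}\gtrsim\eps^{-h't'-h''t''},\qquad b\notin\mathcal E .
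\end{equation}
If $b_0\in\mathcal E$, the point $\phi_{T_1}x$ lies within a bounded distance, along a weak unstable leaf, of the set $\Pi(0,\mathcal E)$. Since this foliation is $C^1$ and $\mu$ is invariant, such $x$ form a set of measure $O(\eps^\delta)$. For the remaining $x$ we use (\ref{classes}) and let $\delta\to0$. This completes the proof of (\ref{lower}).

\section{MaxEnt inferences and time evolution}\label{secresults}

It remains to choose the measures and durations in (\ref{lower}). For $t>0$, let $\beta(t)$ be the minimizer described after (\ref{E}), and put
\begin{equation}
\nu''=\nu_{\beta(t)},\qquad t''=\min(t,1/\chi).\label{choice}
\end{equation}
Then $h''t''=E(t)$ and $\chi''t''\le1$, with equality in the latter when $t\ge1/\chi_0$.

For $\Theta>0$ take $t'=0$. Then (\ref{lower}) gives the exponent $-1+E(t)$ for every $s>1/\chi+t$. As $E$ is continuous, this matches (\ref{upper}). Together with (\ref{first}), it shows that $L^{-1}\log\mu(R_{sL}(Z_x))$ converges in measure to $\Sigma(s)$. This quantity is bounded, by (\ref{steer}), so it can be integrated in (\ref{solution}). We have proved the main result: {\it for every mixing Anosov energy surface of a system with two degrees of freedom, every $\Theta>0$ and every $s>0$,}
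\begin{equation}
\lim_{\eps\to0}\frac{S_\eps(sL)-\log W(M)}{L}=\Sigma(s),\label{main}
\end{equation}
{\it with $\Sigma$ given by (\ref{curvepath}).}

For $\Theta=0$, assume that the flow is contact and that
\begin{equation}
\chi_0<2h.\label{pinch}
\end{equation}
The derivative of $h_\beta/\chi_\beta$ is $PP''/(P')^2$, which is nonnegative on $[0,1]$. Hence $\chi_\beta<2h_\beta$ throughout this interval. If $t\le1/\chi_0$, use (\ref{choice}) with $t'=0$. If $t>1/\chi_0$, take $\nu'=\nu_0$ and $t'=\min(t-1/\chi_0,1/h)$, and use (\ref{choice}) with $t-t'$ in place of $t$. Conditions (\ref{hyp}) then hold. In both cases the exponent given by (\ref{lower}) is $-2+ht'+E(t-t')$, which equals the value of (\ref{curvepoint}) at $s=1/\chi+t$. Therefore, {\it for contact Anosov flows satisfying (\ref{pinch}), the limit (\ref{main}) also holds for $\Theta=0$, with $\Sigma$ given by (\ref{curvepoint}).} For a geodesic flow with curvature between $-k_2^2$ and $-k_1^2$, all exponents lie in $[k_1,k_2]$, and $h\ge\chi\ge k_1$. Thus (\ref{pinch}) holds whenever $k_2<2k_1$.

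By (\ref{main}), the mean entropy production between the times $s_1L$ and $s_2L$ converges to the mean of $\Sigma'$ over $[s_1,s_2]$. In this sense the entropy production passes through three stages,
\begin{equation}
\Sigma'=\chi,\qquad\hbox{then}\quad\Sigma'=h,\qquad\hbox{then}\quad\Sigma'=P(\beta),\quad\beta\hbox{ increasing from $0$ to $1$}.\label{stages}
\end{equation}
The first stage lasts for the time $L/\chi$, during which the uncertainty grows along a single typical path. The second lasts for $L/\chi_0$ if $\Theta>0$, and for $L/\chi_0+L/h$ if $\Theta=0$. In it the entropy counts all paths that have become possible. The third lasts for $L/\chi-L/\chi_0$, and in it $\beta$ is determined by $\chi_\beta=1/t$, where $t$ is the argument of $E$. The production decreases because more and more paths end at positions that cannot be distinguished. If $h=\chi$, the function $P$ is linear on $[0,1]$ and the production equals $\chi$ until saturation. If $h>\chi$, the function $P$ is strictly convex and all three stages are present. For geodesic flows on negatively curved surfaces, $h>\chi$ unless the curvature is constant \cite{katok2}.

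Define the {\it relaxation time} as $\tau=s_{\rm r}L$, where $s_{\rm r}$ is the infimum of those $s$ for which $S_\eps(sL)=\log W(M)-o(L)$. Under the respective hypotheses above,
\begin{equation}
\tau=\frac2\chi\log\frac1\eps\quad(\Theta>0),\qquad\quad\tau=\Big(\frac2\chi+\frac1h\Big)\log\frac1\eps\quad(\Theta=0).\label{tau}
\end{equation}
For a contact flow with $\Theta=0$ there are also bounds that do not need (\ref{pinch}). The estimate (\ref{upper}) is always valid, and (\ref{lower}) can be used with $\nu'=\nu_\beta$, $t'=1/h_\beta$, $\nu''=\mu$ and $t''=1/\chi$. This gives
\begin{equation}
\frac2\chi+\frac1h\le s_{\rm r}\le\frac2\chi+\frac1{h_\beta}\qquad\hbox{for every }\beta\in[0,1]\hbox{ with }\chi_\beta<2h_\beta .\label{unpinched}
\end{equation}
All $\beta$ near $1$ qualify. If $h>\chi$, then $dh_\beta/d\beta=-\beta P''$ shows that $h_\beta>\chi$ for $0\le\beta<1$. Hence $s_{\rm r}$ is then strictly less than $3/\chi$, the value that would follow from production at the Kolmogorov--Sinai rate throughout.

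For $\Theta>0$ the end of the relaxation can be described more precisely. Suppose that
\begin{equation}
U_{t_1}(x)\ge L+C,\qquad U^-_{t_2}(y)\ge L+C,\qquad T\ge t_1+t_2+t_0,\label{cover}
\end{equation}
where $t_0$ is given by (c) with $\varrho=\min(1,\Theta)$. By (a), the arc $\phi_{t_1}J_{c\eps}(x)$ has length at least one. So does the image under $\phi_{-t_2}$ of the stable arc of radius $c\eps$ about $y$. By (c) and (\ref{sandwich}), it follows that $y\in R_T(Z_x)$.

Let $s>2/\chi$ and $t_1=t_2=(sL-t_0)/2$. Apply Chebyshev's inequality to (\ref{moments}) with $\beta$ slightly larger than $1$, using $P(1)=0$ and $P'(1)=-\chi$. This shows that each of the first two conditions in (\ref{cover}) fails on a set of measure at most $\eps^c$. Thus $\mu(R_T(Z_x))\ge1-\eps^c$ outside a set of $x$ of measure $\eps^c$, on which its logarithm is $O(L)$. Since $F$ is bounded, we obtain
\begin{equation}
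S_\eps(sL)\to\log W(M)\qquad\hbox{for }\Theta>0,\ s>2/\chi .\label{saturation}
\end{equation}
The mutual information between the initial path and the final microstate is at most $\log W(M)-S_\eps(sL)$, so it also tends to zero.

Finally, let $T_\eps(x)$ be the first time at which the MaxEnt distribution is exactly $1/W(M)$, that is, at which $R_T(Z_x)=M$. Condition (\ref{cover}) holds for all $y$ with $t_1=t_x+O(1)$ and $t_2=L/\chi_*+o(L)$. This bounds $T_\eps(x)$ from above.

For the opposite bound, fix $\delta\in(0,1)$ and put $t=(1-\delta)L/\chi_*$ and $T=t_x+t$. Averaging over a measure with exponent $\chi_*$ shows that some point $y$ has $U^-_t(y)\le(1-\delta)L$. Let $\Gamma$ be the stable arc of radius $\eps^{1-\delta}$ about $y$. By (a), the arc $\phi_{-t}\Gamma$ has bounded length. By (b) and (\ref{sandwich}), every reachable point in the middle half of $\Gamma$ lies within $C\eps T$ of $\Gamma\cap\phi_tQ$, where $Q$ is a bounded piece of a weak unstable leaf containing $\phi_{t_x}Q_{C\eps}(x)$. By transversality, $\phi_{-t}\Gamma$ meets $Q$ in a bounded number of points. Since $\eps T\ll\eps^{1-\delta}$, the arc $\Gamma$ is not covered. We conclude that, {\it for $\Theta>0$ and almost every $x$,}
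\begin{equation}
\lim_{\eps\to0}\frac{T_\eps(x)}{\log(1/\eps)}=\frac1\chi+\frac1{\chi_*}.\label{exact}
\end{equation}

\section{Conclusion and related issues}

The loss of correlation derived in \cite{kzj} survives when the averaged Liouville equation is replaced by a constraint of any finite accuracy. With this replacement, the two quantities that were left undetermined can be calculated. For Anosov systems with two degrees of freedom, the entropy production is given by (\ref{stages}) and the relaxation time by (\ref{tau}). The exact equality $D=1/W(M)$ sets in at the time (\ref{exact}), which is controlled by the least unstable orbits.

The rates do not depend on the metric used to measure the error, on the distribution $F$, or on any model of the unknown forces. They are invariants of the Hamiltonian flow, although no entropy is produced at $\eps=0$. The accuracy determines only the duration of the stages, through $\log(1/\eps)$. The appearance of the topological entropy has a simple meaning for inference. Knowledge of the initial microstate fixes the rate $\chi$ only while the path is predictable. After that, every path allowed by the constraint has to be counted, however small its weight under the Liouville measure.

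The solution (\ref{solution}) and the bound (\ref{general}) hold for any number of degrees of freedom. The sharp curves have been proved only for two. With several unstable directions the reachable set develops several length scales, and the counting in Sect.~\ref{seclower} does not apply as it stands. For a single initial microstate, we have not proved that the entropy deficit tends to zero as in (\ref{saturation}), only that it is $o(L)$. Whether (\ref{curvepoint}) remains valid without the pinching condition is also left open; the upper bound (\ref{upper}) and the inequalities (\ref{unpinched}) do not depend on it.

\end{document}
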